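\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\title[Connectivity of Complementary Bases]{Connectivity of Complementary Bases in Representable Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
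\begin{abstract}
Suppose that a matroid can be partitioned into $k$ bases, and call a basis \emph{complementary} if it occurs in some such partition.
Laso\'n conjectured that any two complementary bases are joined by a sequence of complementary bases changing one element at a time.
A recent binary example of Larson shows that this fails for $k=2$.
We prove the conjecture for every $k\ge 3$ and every matroid representable over a field, in any characteristic.
This follows from a more general connectivity theorem for bases subject to supermodular constraints, which we prove by filtering a Koszul complex.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Take $kr$ vectors in an $r$-dimensional space, and suppose they can be sorted into $k$ bases,
\begin{equation}\label{eq:partition}
E = B_1 \sqcup B_2 \sqcup \cdots \sqcup B_k .
\end{equation}
A matroid whose ground set has a partition~\eqref{eq:partition} into bases is a \emph{$k$-matroid}.
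Usually there are many such partitions, and usually some bases occur in none of them.
Those that do occur are called \emph{complementary}.
Any two bases of a matroid are joined by a path in its \emph{basis graph}, whose edges are the exchanges
\begin{equation}\label{eq:exchange}
B \longmapsto B - x + y.
\end{equation}
We ask whether two complementary bases can be joined by a path that visits only complementary bases.

Questions of this type go back to White~\cite{White}, who conjectured in 1980 that any two partitions~\eqref{eq:partition} are related by \emph{symmetric exchanges}, each of which swaps an element of one basis with an element of another.
In 1985, Farber, Richter, and Shank~\cite{FRS} proved this for two spanning trees of a graph, and Blasiak~\cite{Blasiak} later treated any number of trees.
In his study of White's conjecture, Laso\'n~\cite{Lason} isolated the following consequence of it, which is also recorded in the survey~\cite{Michalek}.

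\begin{conjecture}[Laso\'n]\label{conj:lason}
The complementary bases of a $k$-matroid induce a connected subgraph of its basis graph.
\end{conjecture}

In July 2026, Larson~\cite{Larson} disproved White's conjecture with a binary $2$-matroid of rank $9$.
The same example disproves Conjecture~\ref{conj:lason} for $k=2$.
For $k\ge 3$, the cases of Conjecture~\ref{conj:lason} that we know in the literature come from families in which symmetric exchanges connect all partitions into $k$ bases.
The broadest such results are due to Ercan~\cite{Ercan}, and we collect them in Theorem~\ref{thm:previous}.
They do not cover the matroids representable over any one field.

\subsection{Results and Organization}\label{subsec:results}

We settle Conjecture~\ref{conj:lason} for representable matroids: it holds over every field for every $k\ge 3$ (Corollary~\ref{cor:lason}).
By Larson's example, the bound on $k$ is sharp.
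Our proof needs a representation, and we do not settle the conjecture for non-representable matroids.

In Section~\ref{sec:two-three} we state our main result, Theorem~\ref{thm:main}.
It says that the bases of a representable matroid which satisfy
\[
|B\cap F| \ge h(F) - 2\rk(F) \quad \text{for all } F\subseteq E
\]
are connected by exchanges~\eqref{eq:exchange}, whenever $h$ is supermodular.
This has the following features.
\begin{enumerate}
\item No condition is placed on the rank, the field, or the size of $E$.
\item Only three of the parts in~\eqref{eq:partition} need to come from the representable matroid. The others may be independent sets of arbitrary matroids (Corollary~\ref{cor:union}).
\item The coefficient $2$ cannot be replaced by $1$.
\end{enumerate}

The proof is algebraic.
A connected component of these bases gives a partial Pl\"ucker vector, which satisfies the linear equations of the full Pl\"ucker vector modulo certain subspaces.
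We show that it must be the restriction of an exact solution.
In Section~\ref{sec:koszul}, we express the obstructions to this in terms of a Koszul complex and powers of linear ideals.
In Section~\ref{sec:proof}, we show that all obstructions vanish.
Section~\ref{sec:conclusion} lists some questions, and two lemmas are proved in Appendix~\ref{appendix}.

\subsection{Notation and conventions}\label{subsec:notation}

Throughout, $\FF$ is any field, $E$ is a finite ordered set, and $M$ is the matroid of vectors $(v_x)_{x\in E}$ spanning an $r$-dimensional $\FF$-vector space $V$.
For $F\subseteq E$, we let $V_F$ be the span of $\{v_x \mid x\in F\}$ and put $\rk(F)=\dim V_F$.
We write $S=\bigoplus_j S_j$ for the polynomial ring $\Sym V$, and $\pp_F\subseteq S$ for the ideal generated by $V_F$.
By convention, $\pp_F^{\,n}=S$ when $n\le 0$.
The standard basis of the exterior algebra $\Lambda=\bigwedge \FF^E$ is $(e_U)_{U\subseteq E}$.

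A function $s$ on subsets of $E$ is \emph{submodular} if $s(F)+s(G)\ge s(F\cup G)+s(F\cap G)$, and \emph{supermodular} if $-s$ is submodular.
We abbreviate $U\setminus\{x\}$ to $U-x$ and $U\cup\{y\}$ to $U+y$.
The empty graph counts as connected.

\section{Two Bases vs Three Bases}\label{sec:two-three}

A symmetric exchange either fixes the first part of an ordered partition~\eqref{eq:partition} or changes it by an exchange~\eqref{eq:exchange}.
Thus Conjecture~\ref{conj:lason} holds for any $k$-matroid whose ordered partitions are connected by symmetric exchanges, and for $k=2$ the two properties are equivalent.
With this translation, previous work gives the following.
We will not use these results in our proofs.

\begin{theorem}\label{thm:previous}
Conjecture~\ref{conj:lason}
\begin{enumerate}
\item holds for graphic~\cite{Blasiak}, sparse paving~\cite{Bonin}, and strongly base orderable matroids~\cite{LM};
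\item \cite[Theorem A]{Ercan} holds for regular matroids, split matroids, spikes, binary matroids with no $P_9$ or $P_9^*$ minor, and matroids of rank at most $5$;
\item \cite[Theorem 1.5]{Larson} fails for a binary $2$-matroid $L$ of rank $9$;
\item \cite[Theorem C]{Ercan} holds when $k\ge 3$ for the $k$-matroids obtained from $L$ by deleting elements and adding parallel copies.
\end{enumerate}
\end{theorem}

Parts (3) and (4) hint that a third basis changes the problem.
To see what it contributes, we describe complementary bases by inequalities.

\begin{theorem}[Matroid partition~\cite{EF}]\label{thm:partition}
Let $M_1,\ldots,M_\ell$ be matroids on $E$.
A set $R\subseteq E$ is a disjoint union of sets $I_1,\ldots,I_\ell$, with $I_i$ independent in $M_i$, if and only if $|R\cap F|\le \sum_i \rk_{M_i}(F)$ for all $F\subseteq E$.
\end{theorem}

Hence a basis $B$ of a $k$-matroid is complementary exactly when $|B\cap F|\ge |F|-(k-1)\rk(F)$ for all $F$.
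For $k\ge 3$, the right-hand side stays supermodular after adding $2\rk(F)$.
This is the only property we need.

\begin{definition}\label{def:admissible}
Fix a supermodular function $h:2^E\to\ZZ$ with $h(\emptyset)=0$.
For $U,F\subseteq E$, put
\begin{equation}\label{eq:slack}
s_U(F)=|U\cap F|+2\rk(F)-h(F).
\end{equation}
The set $U$ is \emph{admissible} if $s_U(F)\ge 0$ for all $F\subseteq E$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $M$ be representable over a field, and let $h$ be as in Definition~\ref{def:admissible}.
The admissible bases of $M$ induce a connected subgraph of the basis graph.
\end{theorem}

\begin{corollary}\label{cor:union}
Let $M$ be representable, and let $N_1,\ldots,N_\ell$, with $\ell\ge 0$, be arbitrary matroids on $E$.
Consider the bases $B$ of $M$ such that $E\setminus B$ can be partitioned into two independent sets of $M$ and one independent set of each $N_i$.
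These bases induce a connected subgraph of the basis graph.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:partition}, they are the admissible bases for $h(F)=|F|-\sum_i\rk_{N_i}(F)$.
\end{proof}

\begin{corollary}\label{cor:lason}
Conjecture~\ref{conj:lason} holds for every representable $k$-matroid with $k\ge 3$.
\end{corollary}
\begin{proof}
Take $N_1=\cdots=N_{k-3}=M$.
Since $|E\setminus B|=(k-1)r$, all of the independent sets in Corollary~\ref{cor:union} must be bases.
\end{proof}

As a first step, we attach linear equations to a connected component.
Let $U$ be admissible.
The function $s_U$ is submodular and nonnegative, and it vanishes on $\emptyset$.
Its zeros are therefore closed under unions, so there is a largest set $T_U$ with $s_U(T_U)=0$.
Removing $x\in U$ lowers $s_U(F)$ by one exactly when $x\in F$.
Hence
\begin{equation}\label{eq:remove}
U-x \text{ is admissible} \iff x\notin T_U .
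\end{equation}
Note also that supersets of admissible sets are admissible.

Fix a basis of $V$, and consider the elements
\[
p=\sum_{|B|=r}p_B\, e_B \in \Lambda^r,
\qquad
\delta=\sum_{x\in E}v_x\otimes e_x\in S\otimes \Lambda ,
\]
where $p_B=\det(v_x)_{x\in B}$.
Thus $p_B\neq 0$ exactly when $B$ is a basis.
Since $p$ is the wedge product of the rows of the matrix with columns $v_x$, we have $\delta\wedge p=0$.

\begin{proposition}\label{prop:first-order}
Let $\Gamma$ be a connected component of the graph on admissible bases, and write
\[
q=\sum_{B\in\Gamma}p_B\,e_B,
\qquad
\delta\wedge q=\sum_{|U|=r+1}y_U\otimes e_U .
\]
Then $y_U\in V_{T_U}$ if $U$ is admissible, and $y_U=0$ otherwise.
\end{proposition}
\begin{proof}
If $U$ is not admissible, it contains no member of $\Gamma$.
Suppose that $U$ is admissible.
The admissible bases inside $U$ are pairwise adjacent, so either none or all of them lie in $\Gamma$.
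In the first case $y_U=0$.
In the second case,~\eqref{eq:remove} and $\delta\wedge p=0$ give
\[
y_U=\sum_{x\in U\setminus T_U}\pm\, p_{U-x}\,v_x=-\sum_{x\in U\cap T_U}\pm\, p_{U-x}\,v_x\in V_{T_U}. \qedhere
\]
\end{proof}

\begin{example}\label{ex:K4}
Let $M$ be the cycle matroid of $K_4$ with parallel edges $12',23',34'$ added.
This is a $3$-matroid, and its complementary bases are the admissible bases for $h(F)=|F|$.
The set $U=\{13,14,24,34\}$ is admissible, with
\[
T_U=\{12,12',23,23',13\}.
\]
It contains three bases.
Two of them, $U-14$ and $U-34$, are complementary.
The third, $U-13$, is not, since its complement contains five elements of a rank-$2$ flat.
If $\Gamma$ contains $U-14$, then $y_U$ is a nonzero multiple of $v_{13}$.
Thus $\delta\wedge q\ne 0$, even though the graph is connected.
We will prove Theorem~\ref{thm:main} by showing that such errors can always be removed by changing the coordinates of $q$ at inadmissible sets.
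\end{example}

\section{A filtered Koszul complex}\label{sec:koszul}

Let $d$ denote left multiplication by $\delta$ on $S\otimes\Lambda$.
Since $\delta\wedge\delta=0$, we obtain a complex
\[
\cK^0\xrightarrow{\ d\ }\cK^1\xrightarrow{\ d\ }\cK^2\xrightarrow{\ d\ }\cdots,
\qquad
\cK^j=S_j\otimes\Lambda^{r+j}.
\]
This is one strand of the Koszul complex of the linear forms $v_x$.
In this section, we encode each admissibility inequality as a subcomplex of $\cK$.

\subsection{Subcomplexes from chains}\label{subsec:chains}

For $F\subseteq E$, define
\begin{equation}\label{eq:IF}
\cI_F^j=\bigoplus_{|U|=r+j}\bigl(\pp_F^{\,s_U(F)+1}\bigr)_j\otimes e_U\ \subseteq\ \cK^j .
\end{equation}
In particular, $\cI_F^0$ is spanned by the $e_U$ with $|U|=r$ and $s_U(F)<0$.
A \emph{chain of length $m$} is a sequence $\sigma=(F_1\subsetneq\cdots\subsetneq F_m)$ of subsets of $E$.
We set $\cI_\sigma=\cI_{F_1}\cap\cdots\cap\cI_{F_m}$, with $\cI_\sigma=\cK$ for the chain of length $0$.

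\begin{proposition}\label{prop:koszul}
For every chain $\sigma$, the spaces $\cI_\sigma^j$ form a subcomplex of $\cK$, and $H^j(\cI_\sigma)=0$ for $j\ge 1$.
Moreover, $H^0(\cK)=\FF p$.
\end{proposition}
\begin{proof}
Choose a basis $A$ of $M$ such that $A\cap F$ spans $V_F$ for every $F$ in $\sigma$.
Write $v_x=\sum_{a\in A}c_{ax}v_a$, and define a new basis of $\FF^E$ by
\[
\varepsilon_a=\sum_{x\in E}c_{ax}e_x \quad (a\in A),
\qquad
\varepsilon_x=e_x\quad (x\notin A).
\]
Then $\delta=\sum_{a\in A}v_a\otimes\varepsilon_a$.
The space $S\otimes\Lambda$ has a basis of monomials $v^\alpha\otimes\varepsilon_U$, where $\alpha\in\ZZ_{\ge0}^E$ is supported on $A$.
The map $d$ preserves the multidegree $\alpha-\mathbf 1_U\in\ZZ^E$.

Fix $F$ in $\sigma$.
If $a\in A\setminus F$ and $x\in F$, then $c_{ax}=0$.
Hence the vectors $\varepsilon_x$ with $x\notin F$ form a basis of $\FF^{E\setminus F}$.
For $0\le u\le n$, it follows that the $e_U$ and the $\varepsilon_U$ with $|U|=n$ and $|U\cap F|\le u$ span the same space, namely $\bigl(\bigwedge^{n-u}\FF^{E\setminus F}\bigr)\wedge\Lambda^u$.
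The ideal in~\eqref{eq:IF} depends on $U$ only through $|U\cap F|$, and it shrinks as this number grows.
So we may replace $e_U$ by $\varepsilon_U$ in~\eqref{eq:IF}.
Therefore $\cI_F$ is spanned by the monomials of $\cK$ with
\[
\sum_{x\in F}\alpha_x-|U\cap F|\ \ge\ 2\rk(F)-h(F)+1 .
\]
This is a condition on the multidegree alone.
Thus $\cI_\sigma$ is a direct summand of the complex $\cK$, and it suffices to compute the cohomology of $\cK$.

The complex $S\otimes\Lambda$ is the tensor product of the two-term complexes $\FF[v_a]\xrightarrow{v_a}\FF[v_a]\,\varepsilon_a$, for $a\in A$, with the exterior algebra on the remaining $\varepsilon_x$, which has zero differential.
Its cohomology has the classes $1\otimes\varepsilon_U$, for $U\supseteq A$, as a basis.
The only one of these in the strand $\cK$ is $\varepsilon_A\in\cK^0$, a nonzero multiple of $p$.
\end{proof}

\subsection{The local complexes}\label{subsec:local}

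We assemble the complexes $\cI_\sigma$ into a double complex,
\[
D_m^j=\bigoplus_{\sigma\text{ of length }m}\cI_\sigma^j\cdot[\sigma],
\qquad
\partial[F_1,\ldots,F_m]=\sum_{i=1}^m(-1)^{i-1}[F_1,\ldots,\widehat{F_i},\ldots,F_m].
\]
Here $d$ acts on coefficients and commutes with $\partial$, and $D_0^j=\cK^j$.
For fixed $j$, the complex $(D_\bullet^j,\partial)$ splits according to the sets $U$ in~\eqref{eq:IF}.
Its summands have the following form.

\begin{definition}\label{def:local}
A \emph{slack function} is a function $s:2^E\to\ZZ$ such that $s(\emptyset)=0$ and $s-2\rk$ is submodular.
Given $s$ and $j\ge 0$, put $I_F=(\pp_F^{\,s(F)+1})_j$.
The \emph{local complex} $C_\bullet(s,j)$ has terms
\[
C_m(s,j)=\bigoplus_{F_1\subsetneq\cdots\subsetneq F_m}(I_{F_1}\cap\cdots\cap I_{F_m})\cdot[F_1,\ldots,F_m],
\qquad C_0(s,j)=S_j,
\]
and differential $\partial$.
\end{definition}

Slack functions are submodular, each $s_U$ is a slack function, and
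\begin{equation}\label{eq:split}
D_\bullet^j=\bigoplus_{|U|=r+j}C_\bullet(s_U,j)\otimes e_U .
\end{equation}

\begin{remark}\label{rem:toric}
These constructions have familiar relatives.
Filtrations indexed by subsets and split along chains are Klyachko's description~\cite{Klyachko} of vector bundles on the permutohedral variety.
Ours are modeled on the tautological bundles of Berget, Eur, Spink, and Tseng~\cite{BEST}, whose cohomology was studied by Eur~\cite{Eur}.
Sums of powers of linear ideals, such as $\sum_F\pp_F^{\,s(F)+1}$, are close to the power ideals of Ardila and Postnikov~\cite{AP}.
We need no results from these theories.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof outline and preliminary facts}\label{subsec:outline}

Let $q$ be as in Proposition~\ref{prop:first-order}, and put $y^{(0)}=q$.
We will construct elements $y^{(j)}\in D_j^j$ with
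\begin{equation}\label{eq:zigzag}
\partial y^{(j)}=d\,y^{(j-1)}\qquad\text{for all } j\ge 1 .
\end{equation}
The proof has four steps.
\begin{enumerate}
\item \textbf{Degree one.}
By Proposition~\ref{prop:first-order}, we may take
\begin{equation}\label{eq:y1}
y^{(1)}=\sum_{U\text{ admissible},\ |U|=r+1}(y_U\otimes e_U)\cdot[T_U].
\end{equation}
\item \textbf{Degree two.}
We find $y^{(2)}$ by examining the admissible bases inside a set of size $r+2$ (Lemma~\ref{lem:degree-two}).
\item \textbf{Higher degrees.}
For $j\ge 3$, the obstruction to finding $y^{(j)}$ lies in the groups $H_{j-1}(C_\bullet(s_U,j))$. We show that these vanish (Proposition~\ref{prop:vanishing}).
\item \textbf{Descent.}
Proposition~\ref{prop:koszul} converts the sequence $y^{(j)}$ into a correction of $q$ supported on inadmissible sets.
\end{enumerate}

We begin with the standard closure operator of a submodular function.
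Let $s$ be a slack function.
Among the supersets of a given $F$, those that minimize $s$ are closed under unions.
Let $\theta F$ be the largest of them, and call $F$ \emph{closed} if $\theta F=F$.
Equivalently, $F$ is closed if $s(G)>s(F)$ for all $G\supsetneq F$.

\begin{lemma}\label{lem:closure}
Each set $\theta F$ is closed, the map $\theta$ preserves inclusions, and intersections of closed sets are closed.
Every cycle of $C_\bullet(s,j)$ is homologous to a cycle supported on chains of closed sets.
\end{lemma}
\begin{proof}
The set $\theta F$ is closed because it is the largest minimizer.
If $F\subseteq G$, then $\theta F\cap\theta G$ contains $F$, so
\[
s(\theta F\cup\theta G)\le s(\theta G)+s(\theta F)-s(\theta F\cap\theta G)\le s(\theta G).
\]
Hence $\theta F\subseteq\theta G$.
For closed $F$ and $G$, this gives $\theta(F\cap G)\subseteq F\cap G$.

For the last claim we use the usual order homotopy (cf.~\cite[\S10]{Bjorner}).
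Read a symbol with a repeated set as zero, and define
\[
P[F_1,\ldots,F_m]=\sum_{i=1}^m(-1)^{i-1}[F_1,\ldots,F_i,\theta F_i,\ldots,\theta F_m].
\]
Then $\partial P+P\partial=\theta-\operatorname{id}$.
Since $F\subseteq\theta F$ and $s(\theta F)\le s(F)$, we have $I_F\subseteq I_{\theta F}$.
So $P$ and $\theta$ both act on $C_\bullet(s,j)$, and a cycle $z$ is homologous to $\theta z$.
\end{proof}

Step (2) is the next lemma, which we prove in Appendix~\ref{appendix}.

\begin{lemma}\label{lem:degree-two}
For $y^{(1)}$ as in~\eqref{eq:y1}, there exists $y^{(2)}\in D_2^2$ with $\partial y^{(2)}=d\,y^{(1)}$.
\end{lemma}

\subsection{Points, lines, and flag cycles}\label{subsec:tools}

We turn to step (3).
Call a slack function \emph{positive} if $s(F)>0$ for all nonempty $F$.
If $X$ is closed for a slack function $s$, we may \emph{contract} $X$.
This means passing to the ground set $E\setminus X$, the images of the vectors in $V/V_X$, and the function
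\[
F\longmapsto s(F\cup X)-s(X).
\]
The result is a positive slack function.
We identify its closed sets with the closed sets of $s$ that contain $X$.

For a positive slack function, call a closed set $F$ a \emph{point} if $s(F)=1$ and a \emph{line} if $s(F)=2$.
These names refer to $s$; the spaces $V_F$ may have any dimension.
Closed sets are stable under intersection, and $s$ is strictly increasing on them.
So distinct points are disjoint, and the intersection of two distinct lines is a point or is empty.
In particular, two distinct points lie in at most one common line.
A set $A$ of points is \emph{independent} if the sum $\sum_{X\in A}V_X$ is direct.

The following lemma limits how the dependencies on different lines can overlap.
It is the only place where the full coefficient $2$ in~\eqref{eq:slack} is needed.
Its proof is a dimension count, given in Appendix~\ref{appendix}.

\begin{lemma}\label{lem:sparse}
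Let $s$ be a positive slack function, $\cF$ a nonempty set of lines, and $Z'$ a set of at most one point.
For $F\in\cF$, let $A_F$ be the set of points in $F$ that belong to $Z'$ or lie in another line of $\cF$.
Then some $A_F$ is independent.
\end{lemma}

\begin{definition}\label{def:flag-cycle}
Let $s$ be a positive slack function and $m\ge 1$.
A \emph{flag} of length $m$ is a chain of closed sets $F_1\subsetneq\cdots\subsetneq F_m$ with $s(F_i)=i$.
A \emph{flag cycle} of length $m$ and degree $n$ assigns a polynomial $z(F_1,\ldots,F_m)\in S_n$ to each such flag, so that
\begin{equation}\label{eq:cycle}
\sum_{F_i}z(F_1,\ldots,F_m)=0
\end{equation}
for each $i$ and each choice of the other $m-1$ sets.
A point $X$ is in the \emph{support} of $z$ if some value $z(X,\ldots)$ is nonzero.
Its \emph{order} is then the largest $a$ such that all values $z(X,\ldots)$ lie in $\pp_X^{\,a}$.
For a line $F\supseteq X$, we let $W_{X,F}$ be the sum of the spaces $V_Y$ over all support points $Y\ne X$ in $F$.
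\end{definition}

\begin{lemma}\label{lem:residue}
Let $z$ be a flag cycle of length $m\ge 2$ and degree $n$, and let $X$ be a support point of order $a$.
In the contraction by $X$, there is a nonzero flag cycle $z'$ of length $m-1$ and degree $n-a$.
Each support point of $z'$ is a line $F\supseteq X$ of $s$ with the following properties.
\begin{enumerate}
\item The line $F$ contains a support point of $z$ other than $X$.
\item If $V_X\cap W_{X,F}=0$, and all support points $Y\ne X$ in $F$ have order at least $b$, then $F$ has order at least $b$ for $z'$.
\item If all values $z(X,F,\ldots)$ lie in $\pp_F^{\,b}$, then $F$ has order at least $b-a$ for $z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the classes of the polynomials $z(X,F_2,\ldots,F_m)$ in
\[
\pp_X^{\,a}/\pp_X^{\,a+1}\cong\Sym^aV_X\otimes\Sym(V/V_X).
\]
They are not all zero.
Apply a linear functional to the first factor, chosen so that the results $z'(F_2,\ldots,F_m)$ are not all zero.
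The relations~\eqref{eq:cycle} with $i\ge 2$ show that $z'$ is a flag cycle.

The relation with $i=1$ reads
\[
z(X,F,\ldots)=-\sum_{Y\ne X}z(Y,F,\ldots),
\]
which gives (1).
In the situation of (2), it shows that $z(X,F,\ldots)$ lies in the $b$-th power of the ideal generated by $W_{X,F}$.
Choose a basis of $V$ containing bases of $V_X$ and $W_{X,F}$.
Each monomial of $z(X,F,\ldots)$ then has at least $b$ factors from $W_{X,F}\subseteq V_F$, and these factors pass to $\Sym(V/V_X)$.
This proves (2).
For (3), use a basis adapted to $V_X\subseteq V_F$.
A monomial in $\pp_F^{\,b}$ with exactly $a$ factors from $V_X$ has at least $b-a$ further factors from $V_F$.
\end{proof}

\begin{lemma}\label{lem:choose}
Let $z$ be a nonzero flag cycle of length $m$.
\begin{enumerate}
\item The support of $z$ has at least $m+1$ points.
\item Let $Z,Z'$ be sets of points with $|Z'|\le 1$, and suppose that the support is not contained in $Z\cup Z'$.
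Then there is a support point $X\notin Z\cup Z'$ with the following property: among the lines $F\supseteq X$ containing no point of $Z$, at most one has $V_X\cap W_{X,F}\ne 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $m=1$, part (1) is immediate from~\eqref{eq:cycle}.
For $m\ge 2$, apply Lemma~\ref{lem:residue} at any support point $X$.
By induction, the support of $z'$ consists of at least $m$ lines through $X$.
Each contains another support point of $z$, and these points are distinct.

For (2), let $\cF$ be the set of lines that contain no point of $Z$ and whose support points are dependent.
If no suitable $X$ exists, then every support point outside $Z\cup Z'$ lies in two lines of $\cF$.
So $\cF$ is nonempty, and for each $F\in\cF$ the set $A_F$ contains all support points in $F$.
Thus every $A_F$ is dependent, contradicting Lemma~\ref{lem:sparse}.
\end{proof}

We can now bound the degree of a flag cycle from below.

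\begin{lemma}\label{lem:degree-bound}
Let $z$ be a nonzero flag cycle of length $m$ and degree $n$, and let $Z,Z'$ be sets of points with $|Z'|\le 1$.
Suppose that the support points outside $Z$ have order at least $1$, and those outside $Z\cup Z'$ have order at least $2$.
Then
\[
n+|Z|\ge m+1 .
\]
\end{lemma}
\begin{proof}
Suppose first that the support is contained in $Z\cup Z'$.
A support point outside $Z$ forces $n\ge 1$, so the support has at most $|Z|+n$ points.
The claim then follows from Lemma~\ref{lem:choose}(1).

Otherwise, choose $X$ as in Lemma~\ref{lem:choose}(2).
Its order $a$ is at least $2$, so $n\ge 2$, which settles the case $m=1$.
For $m\ge 2$ we use induction on $m$, taking $z'$ from Lemma~\ref{lem:residue}.
Let $Z_1$ consist of the lines through $X$ that contain a point of $Z$, together with the exceptional line of Lemma~\ref{lem:choose}(2), if there is one.
Let $Z_1'$ consist of the lines through $X$ that contain a point of $Z'$.
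Then $|Z_1|\le|Z|+1$ and $|Z_1'|\le 1$.
By Lemma~\ref{lem:residue}(2), the triple $(z',Z_1,Z_1')$ satisfies our hypotheses.
Hence
\[
(n-2)+(|Z|+1)\ \ge\ (n-a)+|Z_1|\ \ge\ m. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:vanishing}
For every slack function $s$ and every $j\ge 3$, we have $H_{j-1}(C_\bullet(s,j))=0$.
\end{proposition}
\begin{proof}
Let $z\in C_{j-1}(s,j)$ be a cycle.
By Lemma~\ref{lem:closure}, we may assume that it is supported on chains of closed sets.
All closed sets contain $T=\theta\emptyset$, and $s(T)\le 0$.
The operator $Q[F_1,\ldots,F_m]=[T,F_1,\ldots,F_m]$ satisfies $\partial Q+Q\partial=\operatorname{id}$.
If all coefficients of $z$ lie in $I_T$, then $Qz\in C_j(s,j)$ and $z=\partial Qz$.
This is automatic when $s(T)<0$, since then $I_T=S_j$.

Suppose that $s(T)=0$, so that $I_T=(\pp_T)_j$.
We must show that the reduction $\bar z$ of $z$ modulo $\pp_T$ is zero.
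A chain with a nonzero coefficient in $\bar z$ does not contain $T$, and its members satisfy $s(F)+1\le j$.
Thus
\[
1\le s(F_1)<\cdots<s(F_{j-1})\le j-1,
\]
which forces $s(F_i)=i$.
After contracting $T$, we may therefore view $\bar z$ as a flag cycle of length $j-1\ge 2$ and degree $j$, whose values lie in $\pp_{F_1}^{\,2}\cap\pp_{F_2}^{\,3}$.

Assume $\bar z\ne 0$.
Choose $X$ by Lemma~\ref{lem:choose}(2) with $Z=Z'=\emptyset$, and let $a\ge 2$ be its order.
Lemma~\ref{lem:residue} gives a nonzero flag cycle $z'$ of length $j-2$ and degree $j-a$.
There is a set $Z_0$ of at most one point such that all support points of $z'$ outside $Z_0$ have order at least $2$.

If $a\ge 3$, then Lemma~\ref{lem:degree-bound} with $(Z,Z')=(Z_0,\emptyset)$ gives $(j-3)+1\ge j-1$.
If $a=2$, then every support point of $z'$ has order at least $1$ by Lemma~\ref{lem:residue}(3).
In this case, Lemma~\ref{lem:degree-bound} with $(Z,Z')=(\emptyset,Z_0)$ gives $j-2\ge j-1$.
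Both inequalities are false, so $\bar z=0$.
\end{proof}

\subsection{Completing the proof}\label{subsec:completing}

Let $\Gamma$ be a connected component of the graph on admissible bases, and let $q=y^{(0)}$ be as in Proposition~\ref{prop:first-order}.
Equation~\eqref{eq:y1} and Lemma~\ref{lem:degree-two} provide $y^{(1)}$ and $y^{(2)}$ satisfying~\eqref{eq:zigzag}.
Suppose that $j\ge 3$ and that $y^{(0)},\ldots,y^{(j-1)}$ have been found.
Then $d\,y^{(j-1)}\in D_{j-1}^j$ is a $\partial$-cycle, since
\[
\partial d\,y^{(j-1)}=d\,\partial y^{(j-1)}=d\,d\,y^{(j-2)}=0 .
\]
By~\eqref{eq:split} and Proposition~\ref{prop:vanishing}, it equals $\partial y^{(j)}$ for some $y^{(j)}\in D_j^j$.
This gives~\eqref{eq:zigzag} for all $j$.

Next we construct, by downward induction on $j$, elements $w^{(j)}\in D_{j+1}^j$ such that
\begin{equation}\label{eq:descent}
d\bigl(y^{(j)}-\partial w^{(j)}\bigr)=0 .
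\end{equation}
For $j>|E|$ we have $\cK^j=0$, and we take $w^{(j)}=0$.
Suppose that~\eqref{eq:descent} holds for some $j\ge 1$.
By Proposition~\ref{prop:koszul}, there is $w^{(j-1)}\in D_j^{j-1}$ with
\[
y^{(j)}-\partial w^{(j)}=d\,w^{(j-1)} .
\]
Applying $\partial$ and using~\eqref{eq:zigzag}, we get $d\,y^{(j-1)}=d\,\partial w^{(j-1)}$.
This is~\eqref{eq:descent} for $j-1$.

For $j=0$, equation~\eqref{eq:descent} and Proposition~\ref{prop:koszul} give
\[
q-\partial w^{(0)}=\lambda p\qquad\text{for some }\lambda\in\FF .
\]
The element $\partial w^{(0)}$ lies in $\sum_F\cI_F^0$, so it is supported on inadmissible sets.
Hence $q$ and $\lambda p$ have the same coordinate at every admissible basis.
A basis in $\Gamma$ shows that $\lambda=1$.
An admissible basis outside $\Gamma$ would show that $\lambda=0$, so there is none.
This proves Theorem~\ref{thm:main}. \qed

\section{Conclusion}\label{sec:conclusion}

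Among representable matroids, Laso\'n's conjecture can fail only for $k=2$, and Larson's matroid shows that it does fail there.
The complementary bases of that matroid are cut out by the inequalities $|B\cap F|\ge |F|-\rk(F)$.
So it also shows that the coefficient $2$ in Theorem~\ref{thm:main} cannot be lowered to $1$.

The main remaining question is whether Conjecture~\ref{conj:lason} holds for non-representable matroids when $k\ge 3$.
Slack functions, points, and lines make sense for any matroid, but we know no substitute for the complex $\cK$.
Our proof also gives no useful bound on the length of a path between two complementary bases.
Is the diameter of their graph bounded by a polynomial in $r$ and $k$, and can a path be found efficiently?
Finally, one may ask whether a larger coefficient of $\rk$ forces further homology groups of the local complexes to vanish, and whether this leads to higher connectivity for larger $k$.

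\appendix
\section{Miscellaneous Proofs}\label{appendix}

We begin with the degree-two step.

\begin{proof}[Proof of Lemma~\ref{lem:degree-two}]
By~\eqref{eq:split}, we may treat each set $U$ of size $r+2$ separately.
The $U$-component of $d\,y^{(1)}$ vanishes unless $U$ contains an admissible basis, so we assume that it does.
Put $s=s_U$ and $T=T_U$.
In this proof, a \emph{point} is a closed set $X$ with $s(X)=1$.
Distinct points $X_1,X_2$ intersect in $T$ and have $s(X_1\cup X_2)\ge 2$.
Submodularity of $s-2\rk$ then gives $\rk X_1+\rk X_2\le\rk(X_1\cup X_2)+\rk T$, so that
\begin{equation}\label{eq:skew}
V_{X_1}\cap V_{X_2}=V_T .
\end{equation}

Let $x\in U\setminus T$.
The zeros of $s_{U-x}$ are the zeros of $s$ and the sets $F\ni x$ with $s(F)=1$.
Hence $T_{U-x}$ is the point containing $x$ if there is one, and is $T$ otherwise.
By~\eqref{eq:remove}, for distinct $x,x'\in U$, the set $U-x-x'$ is admissible exactly when $x,x'\notin T$ and no point contains both.

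For distinct $x,x'\in U$, define $\pi(x,x')\in\FF$ by
\[
p_{U-x-x'}\; e_x\wedge e_{x'}\wedge e_{U-x-x'}=\pi(x,x')\,e_U,
\]
and put $\pi(x,x)=0$.
Then $\pi(x',x)=-\pi(x,x')$, and $\delta\wedge p=0$ gives
\begin{equation}\label{eq:row}
\sum_{x'\in U}\pi(x,x')\,v_{x'}=0\qquad\text{for each }x\in U.
\end{equation}
Let $u_x$ be the sum of those terms of~\eqref{eq:row} for which $U-x-x'\in\Gamma$.
The $U$-component of $d\,y^{(1)}$ is
\[
\sum_{x\in U\setminus T}v_xu_x\cdot[T_{U-x}]=g_T\cdot[T]+\sum_Xg_X\cdot[X],
\qquad
g_X=\sum_{x\in (U\cap X)\setminus T}v_xu_x,
\]
where $X$ runs over the points.
We have $g_X\in I_X$, and $g_T+\sum_Xg_X=0$ since $d\,d\,q=0$.
It suffices to show that each $g_X$ lies in $\pp_T$, since the component is then the boundary of $\sum_Xg_X\cdot[T,X]\in C_2(s,2)$.

If no basis inside $U$ lies in $\Gamma$, then $g_X=0$.
Suppose that all admissible bases inside $U$ lie in $\Gamma$.
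For $x\in (U\cap X)\setminus T$, the vector $u_x$ then collects the terms of~\eqref{eq:row} with $x'\notin X$.
Therefore
\[
g_X\equiv-\sum_{x,x'\in (U\cap X)\setminus T}\pi(x,x')\,v_xv_{x'}=0\pmod{\pp_T}.
\]

In the remaining case, there are admissible bases $U-a_1-a_2\in\Gamma$ and $U-b_1-b_2\notin\Gamma$.
They are not adjacent, so the four elements are distinct.
Call $x\in U\setminus T$ \emph{active} if it is not a loop of the rank-$2$ matroid $(M|U)^*$.
There are two equivalence relations on the active elements.
The first is being parallel in $(M|U)^*$, that is, $\pi(x,x')=0$.
The second is being equal or lying in a common point.
For active $x,x'$, the set $U-x-x'$ is an admissible basis exactly when $x$ and $x'$ are related in neither way.

Let $x$ be active.
If $x$ were unrelated to some $a_i$ and to some $b_l$, then $U-x-a_i$ and $U-x-b_l$ would provide a path between our two bases.
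So $x$ is related to both of $a_1,a_2$ or to both of $b_1,b_2$.
Since $a_1,a_2$ are unrelated, as are $b_1,b_2$, these two relations are of different kinds.
Applying this to the four elements themselves, we may number them so that $a_1,b_1$ lie in a point $X_1$ and $a_2,b_2$ lie in a different point $X_2$.
It follows that every active element lies in $X_1\cup X_2$.

Now let $x\in X_1$ be active.
Modulo $V_T$, the sum~\eqref{eq:row} has one part with $x'\in X_1\setminus T$ and one part with $x'\in X_2\setminus T$.
By~\eqref{eq:skew}, each part lies in $V_T$.
The nonzero terms of the second part correspond to the admissible bases inside $U-x$, and either all or none of these lie in $\Gamma$.
So $u_x$ equals the second part or is zero, and $u_x\in V_T$ in both cases.
The same holds for active $x\in X_2$, while $u_x=0$ for inactive $x$.
Thus every $g_X$ lies in $\pp_T$.
\end{proof}

It remains to prove the lemma on overlapping lines.

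\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
For a set $A$ of points, write $\bigcup A\subseteq E$ for their union, and let $R(A)$ be the kernel of the sum map $\bigoplus_{X\in A}V_X\to V$.
Put
\[
\omega(A)=\sum_{X\in A}\rk X,
\qquad
\nu(A)=\dim R(A)=\omega(A)-\rk\bigl(\textstyle\bigcup A\bigr).
\]
Let $\rho=s-2\rk$, and define
\[
\zeta(A)=\rho\bigl(\textstyle\bigcup A\bigr)+2\omega(A)=s\bigl(\bigcup A\bigr)+2\nu(A).
\]
Since points are disjoint, the first expression shows that $\zeta$ is submodular.
The second shows that it is nonnegative,so $\zeta$ is subadditive.
It takes the value $1$ on each single point.

Suppose that $\cF=\{F_1,\ldots,F_\ell\}$ is an inclusion-minimal counterexample for the given $Z'$.
Write $A_i=A_{F_i}$, $\nu_i=\nu(A_i)\ge 1$, and $A=A_1\cup\cdots\cup A_\ell$.
We number the lines so that $\nu_1$ is smallest.
Each $A_i$ has at least two points, so $\ell\ge 2$.
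Since points are closed, we also have $s(\bigcup A_i)\ge 2$, and hence
\begin{equation}\label{eq:zeta}
\zeta(A_i)\ge 2+2\nu_i .
\end{equation}

The subspaces $R(A_2),\ldots,R(A_\ell)$ of $R(A)$ are linearly independent.
Indeed, suppose that $\sum_{i\ge 2}\xi_i=0$, where the $\xi_i\in R(A_i)$ are not all zero.
If $\xi_i$ has a nonzero component at a point, then so does some other $\xi_{i'}$.
So the lines $F_i$ with $\xi_i\ne 0$ form a smaller counterexample, which is impossible.
Thus
\begin{equation}\label{eq:nullity}
\nu(A)\ge\nu_2+\cdots+\nu_\ell .
\end{equation}

We now bound $s$ on $Y=F_1\cup\cdots\cup F_\ell$.
Let $P_i\subseteq A_i$ be the set of points of $F_i$ that lie in one of $F_1,\ldots,F_{i-1}$.
Then $F_i\cap(F_1\cup\cdots\cup F_{i-1})=\bigcup P_i$, and submodularity gives
\[
\rho(Y)\le\sum_i\Bigl(\rho(F_i)-\rho\bigl({\textstyle\bigcup} P_i\bigr)\Bigr),
\qquad
\rk Y\le\rk\bigl({\textstyle\bigcup} A\bigr)+\sum_i\Bigl(\rk F_i-\rk\bigl({\textstyle\bigcup} A_i\bigr)\Bigr).
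\]
Each point of $A$ lies in $A_i\setminus P_i$ for exactly one $i$, namely for the first line that contains it.
So $\omega(A)=\sum_i(\omega(A_i)-\omega(P_i))$.
Add twice the second inequality to the first, and use $s(F_i)=2$.
The terms involving $\omega$ cancel, leaving
\begin{equation}\label{eq:one-order}
s(Y)\le\sum_i\bigl(2+2\nu_i-\zeta(P_i)\bigr)-2\nu(A).
\end{equation}

The same bound holds for the reverse order, with $P_i$ replaced by the set $P_i'$ of points of $F_i$ that lie in a later line.
We have $P_i\cup P_i'=A_i$, except that for at most one $i$ the point of $Z'$ is missing.
By subadditivity and~\eqref{eq:zeta},
\[
\sum_i\bigl(\zeta(P_i)+\zeta(P_i')\bigr)\ge\sum_i(2+2\nu_i)-1 .
\]
Averaging~\eqref{eq:one-order} over the two orders and applying~\eqref{eq:nullity}, we obtain
\[
s(Y)\le\frac12+\sum_{i=1}^{\ell}(1+\nu_i)-2\sum_{i=2}^{\ell}\nu_i
=\frac52+(\nu_1-\nu_2)+\sum_{i=3}^{\ell}(1-\nu_i)\le\frac52 .
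\]
But $Y$ strictly contains the closed set $F_1$, so $s(Y)\ge 3$.
This contradiction proves the lemma.
\end{proof}

\end{document}
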